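\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{B.\arabic{lemma}}
\newcommand{\E}{\mathbb{E}}

\title{Random Quotes and the Competitive Limit Order Book}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Models of limit order markets usually price liquidity by Glosten's zero-profit rule, which is meant to describe competition among many sellers.
Known derivations of the rule from Nash equilibrium rely on special mixed equilibria or on pure-strategy equilibria, which need not exist however many sellers there are.
We prove limit theorems that need neither.
Sellers choose arbitrary supply schedules on a compact price range, face no capacity limits, and may randomize.
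When the trader is either a risk-neutral insider or a liquidity trader with smoothly distributed demand, equilibria exist and every sequence of equilibria converges to Glosten's book.
In regular markets with $K$ sellers, each seller earns a profit of exact order $K^{-2}$ in every equilibrium.
Under general adverse selection, including the CARA-normal model, some sequence of exact equilibria converges to Glosten's book.
None of these results requires adverse selection to be strong, and both limit theorems extend to fine discrete type distributions.

\medskip
\textbf{Keywords:} Limit Order Book; Adverse Selection; Mixed Strategies; Competitive Limit

\textbf{JEL Classification:} C72; D43; D82; G14
\end{abstract}

\section{Introduction}

A trader who buys from a limit order book takes the cheapest offers first.
An offer deep in the queue is therefore executed only by traders who want large quantities, and these traders tend to be well informed.
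Glosten (1994) showed that perfect competition prices each unit at the expected value of the asset conditional on that unit being executed.
This tail-expectation rule is a standard description of liquidity supply, both in empirical work (Sand{\aa}s, 2001) and in current theory (\c{C}etin and Lin, 2026).

The rule has proved hard to derive from a game among sellers.
Biais, Martimort, and Rochet (2000) obtained it as the limit of symmetric pure-strategy equilibria.
Back and Baruch (2013) then showed that the first-order approach behind such equilibria works only when adverse selection is strong enough.
This requirement does not disappear as the number of sellers grows.
With discrete types, pure-strategy equilibria exist only in exceptional cases (Attar, Mariotti, and Salani\'e, 2019).
Baruch and Glosten (2019) turned to mixed strategies and constructed a convergent family of zero-profit equilibria in a market with noise traders.

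Two questions have thus stayed open.
Is Glosten's book in general a limit of Nash equilibria when the conditions for pure strategies fail?
Can other equilibria stay away from it?
The difficulty is that nothing forces sellers to be small.
The least profitable of many sellers earns little, but a few others might post large orders at random, earn rents, and keep the book random.
Because sellers mix over entire supply schedules, there is no differential equation to solve.

We study these questions in the standard one-period game.
Uninformed sellers simultaneously post limit orders, and a privately informed trader then buys from the resulting book.
In the benchmark market, the trader is either a risk-neutral insider or an uninformed liquidity trader whose demand may depend on the price.

Our first contribution is a limit theorem for all equilibria of the benchmark market.
If liquidity demand is smoothly distributed, every sequence of equilibria converges to Glosten's book, whether the equilibria are pure or mixed, symmetric or asymmetric.
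The main step bounds each incumbent's profit by what an entrant could earn on a small order.
The upper envelope of the schedules that a seller mixes over is itself a best response.
An entrant who matches a price on that envelope stands at least as early in the queue as the incumbent's unit does.

The second contribution is to find the rate of convergence.
In a regular market with $K$ sellers, every seller posts at most a quantity of order $K^{-1}$ and earns a profit of exact order $K^{-2}$.
The book lies within order $K^{-1/2}$ of the competitive one in root mean square.
These rates hold even in markets that have no pure-strategy equilibrium for any $K\ge2$.

The third contribution covers general adverse selection, in which informed traders may also be risk averse.
A later place in the queue can then protect a seller from losses, so the benchmark argument no longer applies directly.
We show that some sequence of exact equilibria still converges to Glosten's book.
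The result covers the CARA-normal model with any price ceiling and any positive amount of adverse selection.
For these markets we do not claim that every equilibrium converges.

Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:model} describes the game.
Section~\ref{sec:main} analyzes the benchmark market.
Section~\ref{sec:ext} treats general adverse selection and discrete types.
Section~\ref{sec:conc} collects what remains open.
All proofs of numbered results are in the appendices.

\section{Related Literature}\label{sec:lit}

The paper belongs first to the literature on competition in supply schedules under adverse selection.
Bernhardt and Hughson (1997) show that order splitting leaves market makers positive profits.
Biais, Martimort, and Rochet (2000, 2013) and Back and Baruch (2013) give conditions under which first-order conditions define a pure-strategy equilibrium.
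We follow Glosten (1994) and Back and Baruch (2013) in writing a seller's profit unit by unit.
Our results do not use their first-order conditions, and they require no hazard-rate condition or minimum amount of adverse selection.

The closest work allows random quotes.
Dennert (1993) studies mixed pricing by market makers.
Baruch and Glosten (2019) construct zero-profit mixed equilibria with finitely many active sellers and show that these converge to the competitive book.
Zero profits are impossible in the markets of our Proposition~\ref{prop:rates}, so a construction of that kind is not available there.
To our knowledge, no earlier limit theorem for this game covers all mixed equilibria.
Anderson, Holmberg, and Philpott (2013) analyze mixed strategies in the related discriminatory auction for a divisible good.

Other foundations change the solution concept or the game.
Attar, Mariotti, and Salani\'e (2019) recover the competitive outcome with $\varepsilon$-equilibria, and Attar, Mariotti, and Salani\'e (2021) implement it with an ascending auction.
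We keep the simultaneous game and exact equilibrium.

Finally, the results relate to limit theorems for large Bertrand--Edgeworth markets (Allen and Hellwig, 1986) and large discriminatory auctions (Swinkels, 1999).
In those papers, capacities or demands make each agent small relative to the market.
Here any seller can serve the whole market, so small size must be derived.
Our proofs use the existence theorem of Simon and Zame (1990) and the observation of Topkis (1978) that the maximizers of a supermodular function form a lattice.

\section{Model and Order Execution}\label{sec:model}

\subsection{Model Setup}

There are $K\ge2$ risk-neutral sellers and one trader.
We consider the ask side of the book.
Prices lie in $I=[0,\bar p]$, where $\bar p>0$ is the \emph{ceiling}.

A \emph{schedule} is a nondecreasing, right-continuous function $s:I\to[0,\infty)$, where $s(p)$ is the quantity offered at prices up to $p$ and $s(0-)=0$.
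Unit $x\ge0$ of the schedule has price
\[
P(x)=\inf\{p\in I:s(p)>x\},
\]
with $P(x)=\infty$ if the unit is not offered.
Sellers choose schedules $s_1,\dots,s_K$ simultaneously and may randomize independently.
The \emph{book} is $S=\sum_k s_k$, and we write $S_{-k}=S-s_k$.
The price functions of $s_k$ and $S$ are $P_k$ and $P_S$.

The trader's type determines a demand function $D$ and the expected value $v$ of the asset to a seller, with $\E|v|<\infty$.
Each type is of one of two kinds.
A \emph{risk-neutral insider} has $D(p)=\infty$ for $p<v$ and $D(p)=0$ otherwise.
Any other type has a finite, continuous, nonincreasing demand function.
The trader buys the unit in position $Q$ of the book if and only if $Q<D(P_S(Q))$.
A unit offered at price $p$ in position $Q$ therefore earns
\[
\phi(p,Q)=\E\big[(p-v)\mathbf 1\{Q<D(p)\}\big].
\]
We call $\phi$ the \emph{market} and set $\phi(\infty,Q)=0$.
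Let $B$ be a bound on $|\phi|$.
Throughout, we assume that sufficiently deep positions are unprofitable:
\begin{equation}\label{eq:depth}
\phi(p,Q)\le0\qquad\text{for all }p\in I\text{ and }Q\ge\bar Q,
\end{equation}
for some $\bar Q>0$.

Orders at the same price are ranked by a \emph{priority rule}.
For each profile of schedules, the rule gives seller $k$ a share $\sigma_k(Q)\ge0$ of position $Q$, with $\sum_k\sigma_k\le1$ and $\int_0^{S(p)}\sigma_k=s_k(p)$ for all $p$.
Seller $k$ earns $\int_0^\infty\phi(P_S(Q),Q)\sigma_k(Q)\,dQ$, which we require to be Borel in the profile.
Pro rata allocation and random time priority are examples.

An \emph{equilibrium} is a mixed-strategy Nash equilibrium of the sellers' game, and $\pi_k\ge0$ denotes seller $k$'s expected profit.
Total profit is $\int_0^\infty\phi(P_S(Q),Q)\,dQ\le B\bar Q$.
Hence
\begin{equation}\label{eq:poorest}
\min_k\pi_k\le B\bar Q/K .
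\end{equation}

\subsection{Queue Positions and the Competitive Book}

Unit $x$ of seller $k$ occupies position $\inf\{Q:\int_0^Q\sigma_k>x\}$.
Write this position as $x+Y_k(x)$, so that $Y_k(x)$ is the rivals' quantity ahead of the unit.
By a change of variables, seller $k$ earns
\begin{equation}\label{eq:profit}
\int_0^{s_k(\bar p)}\phi\big(P_k(x),x+Y_k(x)\big)\,dx,
\qquad S_{-k}(P_k(x)-)\le Y_k(x)\le S_{-k}(P_k(x)).
\end{equation}

A seller can move ahead of tied orders by cutting any positive price slightly.
Let $A_k(p)=S_{-k}(p-)$ for $p>0$, and let $A_k(0)=S_{-k}(0)$.
Given the rivals' mixed strategies, define
\[
\psi_k(p,x)=\E\,\phi\big(p,x+A_k(p)\big),
\qquad
\Psi_k(s)=\int_0^\infty\psi_k(P(x),x)\,dx .
\]
Lemma~\ref{lem:basic} shows that seller $k$ can come arbitrarily close to the profit $\Psi_k(s)$ for every schedule $s$.

Under perfect competition, each position is filled at the lowest price at which it becomes profitable.
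Let
\[
z(p)=\sup\big(\{0\}\cup\{Q:\phi(p,Q)>0\}\big),
\qquad
S^*(p)=\sup_{p'\le p}z(p').
\]
The function $S^*$ is Glosten's \emph{competitive book}.
The condition $\phi(p,Q)>0$ says that $p$ exceeds the tail expectation $\E[v\mid D(p)>Q]$.

\section{Equilibrium and the Competitive Limit}\label{sec:main}

\subsection{Benchmark Market and Existence}

The \emph{benchmark market} has the information structure of Glosten and Milgrom (1985).
With probability $\lambda\in(0,1)$ the trader is a risk-neutral insider, whose value has essential supremum $\bar v\in(0,\infty]$.
Otherwise she is a liquidity trader with $v=0$.
Let $\Lambda(p,Q)$ be the probability that a liquidity trader demands more than $Q$ at price $p$.
Then
\[
\phi(p,Q)=(1-\lambda)\,p\,\Lambda(p,Q)-\beta(p),
\qquad
\beta(p)=\lambda\,\E[(v-p)^+\mid\text{insider}].
\]
Condition \eqref{eq:depth} holds if liquidity demand is bounded or if $\bar p<\bar v$.
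In this market $\phi$ is nonincreasing in $Q$.
A later position is less likely to be reached by a liquidity trader, while its exposure to the insider stays the same.

\begin{proposition}[Existence and Best Responses]\label{prop:exist}
A benchmark market has an equilibrium for every $K\ge2$, and the set of equilibria does not depend on the priority rule.
In every equilibrium, $\pi_k=\max_s\Psi_k(s)$.
Almost surely, $s_k$ attains this maximum, and almost every offered unit satisfies $\psi_k(P_k(x),x)\ge0$ and earns what it would earn behind the rivals' quantity $A_k(P_k(x))$.
\end{proposition}

We next compare incumbents with a hypothetical entrant.
The best profit per unit available on a very small additional order is
\[
e=\max\Big\{0,\ \sup_{p\in I}\E\,\phi(p,S(p-))\Big\}.
\]

\begin{proposition}[Entry Bounds Every Seller's Profit]\label{prop:entry}
In every equilibrium of a benchmark market, $\pi_k\le\bar Q\,e$ for all $k$.
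\end{proposition}

The bound is not immediate, because an entrant faces one more competitor than an incumbent does.
When the incumbent draws a high price for some unit, he knows that he is not undercutting himself.
An entrant who copies that price may be undercut by the incumbent.
This advantage disappears on the incumbent's most aggressive schedule.
Since $\Psi_k$ adds up across units, the upper envelope of best responses is again a best response.
The incumbent's profit can therefore be evaluated on the envelope, where he has no advantage over the entrant.

\subsection{Convergence of All Equilibria}

\begin{assumption}[Smoothly Distributed Demand]\label{as:bench}
The function $\Lambda$ is continuous, and $\Lambda(p,\cdot)$ is strictly decreasing wherever it is positive.
\end{assumption}

The assumption says that order sizes have no atoms or gaps.
Demand may be elastic or inelastic, and the insider's value may have any integrable distribution.

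\begin{proposition}[Competitive Limit]\label{prop:limit}
Consider a benchmark market that satisfies Assumption~\ref{as:bench}, and choose any equilibrium for each $K$.
As $K\to\infty$:
\begin{enumerate}[(i)]
\item $S(p)\to S^*(p)$ in probability at every price $p<\bar v$;
\item at every such price, $\max_k\operatorname{ess\,sup}s_k(p)\to0$;
\item total profit $\sum_k\pi_k$ tends to zero.
\end{enumerate}
\end{proposition}

The least profitable seller could always act as an entrant, so $e$ tends to zero.
By Proposition~\ref{prop:entry}, every seller's profit then tends to zero.
A large order is incompatible with a small profit: its last unit must break even, so its first units earn a positive margin.
All sellers are therefore small, and the law of large numbers removes the randomness from the book.

\subsection{Profits and the Speed of Convergence}

Rates require quantitative conditions.
A market is \emph{smooth} if $\phi$ is continuous and is Lipschitz in $Q$, with a constant $L$ that does not depend on $p$.
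A smooth market is \emph{regular up to $b\in I$} if there is $\gamma>0$ such that $\phi(0,0)<-\gamma$ and, for every $p\le b$,
\[
\phi(p,\bar Q)<-\gamma,
\qquad
\frac{\partial\phi}{\partial Q}(p,Q)\le-\gamma
\quad\text{for almost every $Q\le\bar Q$ with $\phi(p,Q)>-\gamma$.}
\]
Regularity says that moving forward in the queue is strictly valuable whenever a unit is profitable or nearly so.

\begin{proposition}[Rates]\label{prop:rates}
Suppose that a benchmark market is smooth and regular up to $\bar p$, and that $S^*(\bar p)>0$.
There is a constant $C$ such that, for every $K\ge2$, every equilibrium, every seller $k$, and every price $p$,
\[
\frac{1}{CK^2}\le\pi_k\le\frac{C}{K^2},
\qquad
s_k(\bar p)\le\frac CK\ \text{ almost surely},
\qquad
\E\big[(S(p)-S^*(p))^2\big]\le\frac CK .
\]
\end{proposition}

Profits thus vanish at the Cournot rate in every equilibrium, and no seller earns more than a fixed multiple of another's profit.
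The next result shows that these conclusions reach markets in which the pure-strategy theory has nothing to describe.

\begin{proposition}[Quotes Must Be Random]\label{prop:nopure}
Let $\Lambda(p,Q)=(1-Q)^+$, $\bar p<\bar v$, and $\phi(\bar p,0)>0$.
Then Propositions~\ref{prop:limit} and~\ref{prop:rates} apply, and there is no pure-strategy equilibrium for any $K\ge2$.
\end{proposition}

\section{Extensions}\label{sec:ext}

\subsection{General Adverse Selection}

When informed traders have bounded demand, $\phi$ need not be monotone in $Q$.
A moderately deep position makes losses, while a very deep position is almost never executed and loses almost nothing.
A seller might then offer some units at a loss in order to push his other units back in the queue.
We show that there are nevertheless equilibria close to the competitive book.

\begin{assumption}[Regular Adverse Selection]\label{as:general}
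The market is smooth, and one of the following holds:
\begin{enumerate}[(a)]
\item it is regular up to $\bar p$;
\item there are prices $\hat p<b$ in $I$ such that it is regular up to $b$ and $\phi(p,\cdot)$ is nonincreasing for every $p>\hat p$.
\end{enumerate}
\end{assumption}

\begin{proposition}[Competitive Limit under General Adverse Selection]\label{prop:general}
Under Assumption~\ref{as:general}, for every sufficiently large $K$ there are a priority rule and an exact equilibrium with the following properties.
As $K\to\infty$, $\max_k\pi_k\to0$, and $S(p)\to S^*(p)$ in probability at every price $p$ up to which the market is regular.
\end{proposition}

The trader is indifferent among orders at the same price.
The priority rule can therefore be read as part of her equilibrium strategy.

The proof starts from an equilibrium of a game in which each seller's quantity is capped.
The book is then concentrated where $\phi$ behaves as in the benchmark.
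An approximate version of Proposition~\ref{prop:entry} shows that no seller wants to exceed the cap, so the same strategies form an equilibrium without it.

Assumption~\ref{as:general} holds in the usual model with one-dimensional types.
Let $D(p)=(\theta-p)^+$.
Suppose that $\theta$ has a density $h$ that is continuous and positive on its support.
The support is an interval with $0$ in its interior and upper endpoint $\bar\theta\le\infty$.
Let $v(\theta)$ be continuous and strictly increasing with mean zero, and let $(1+|v|)h$ be bounded.

\begin{corollary}[One-Dimensional Types]\label{cor:cara}
Proposition~\ref{prop:general} applies in each of the following cases.
\begin{enumerate}[(i)]
\item $\bar p+S^*(\bar p)<\bar\theta$. The book then converges at every price.
\item $\bar\theta<\infty$, the ceiling is arbitrary, and with probability $\lambda\in(0,1)$ the trader is instead a risk-neutral insider with $\bar v>v(\bar\theta)$. The book then converges at every price below $\bar v$.
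\end{enumerate}
\end{corollary}

Case (i) includes the CARA-normal model, in which $\theta$ is normal and $v$ is linear, for every ceiling and every positive slope of $v$.
With bounded types, case (i) requires a ceiling below $v(\bar\theta)$.
Case (ii) removes this restriction by adding an arbitrarily small probability of an insider.

\subsection{Discrete Types}

Proposition~\ref{prop:limit} fails if demand has a large atom.
The following example is in the spirit of Dennert (1993) and Baruch and Glosten (2019).
Let every liquidity trader demand one unit, and let $\bar v\le\bar p$.
Put $r(p)=\beta(p)/((1-\lambda)p)$, and define $p_0$ by $r(p_0)=1$.
Two sellers each offer one unit at a random price with survival function $r$ on $[p_0,\bar v]$, and all others stay out.
For an active seller, $\psi_k(p,x)=0$ when $x<1$ and $p\in[p_0,\bar v]$, and $\psi_k\le0$ elsewhere.
An inactive seller can do no better.
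This is an equilibrium for every $K$.
At a price $p\in(p_0,\bar v)$ the book is empty with probability $r(p)^2$, although $S^*(p)=1$.

Small atoms cause no such problem.
Let the market with $K$ sellers be $\phi_K$, which may have finitely many types.
Suppose that each $\phi_K$ satisfies \eqref{eq:depth} with the same $\bar Q$ as $\phi$, and that
\[
d_K=\sup_{p,Q}|\phi_K(p,Q)-\phi(p,Q)|\to0 .
\]
Here $S^*$, $\bar v$, and regularity refer to the limit market $\phi$.

\begin{proposition}[Fine Type Distributions]\label{prop:fine}
\leavevmode
\begin{enumerate}[(i)]
\item If $\phi$ and all $\phi_K$ are benchmark markets and $\phi$ satisfies Assumption~\ref{as:bench}, then the conclusions of Proposition~\ref{prop:limit} hold for every sequence of equilibria.
\item If $\phi$ satisfies Assumption~\ref{as:general} and, in case (b), each $\phi_K(p,\cdot)$ is nonincreasing for $p>\hat p$, then the conclusions of Proposition~\ref{prop:general} hold.
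\end{enumerate}
\end{proposition}

There is no restriction on how fast $d_K$ falls relative to $K$.
Markets with many sellers and many discrete types thus have exact equilibria close to the competitive book, where Attar, Mariotti, and Salani\'e (2019) worked with approximate ones.

\section{Conclusion}\label{sec:conc}

Glosten's book does not depend on the conditions that make pure-strategy equilibria exist.
With risk-neutral insiders and smoothly distributed liquidity demand, it is the limit of all equilibria.
In regular markets of this kind, sellers' profits vanish at the Cournot rate.
Under general adverse selection, it is the limit of some sequence of exact equilibria.

We leave three cases unresolved.
We do not know whether every equilibrium converges under Assumption~\ref{as:general}.
Corollary~\ref{cor:cara} does not cover bounded types with no insiders and a ceiling of at least $v(\bar\theta)$, because regularity fails at that price.
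We also do not determine whether a convergent sequence exists for every fixed distribution with finitely many types.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Allen, B. and M. Hellwig (1986). Bertrand--Edgeworth oligopoly in large markets. \emph{Review of Economic Studies} 53, 175--204.

Anderson, E. J., P. Holmberg, and A. B. Philpott (2013). Mixed strategies in discriminatory divisible-good auctions. \emph{RAND Journal of Economics} 44, 1--32.

Attar, A., T. Mariotti, and F. Salani\'e (2019). On competitive nonlinear pricing. \emph{Theoretical Economics} 14, 297--343.

Attar, A., T. Mariotti, and F. Salani\'e (2021). Entry-proofness and discriminatory pricing under adverse selection. \emph{American Economic Review} 111, 2623--2659.

Back, K. and S. Baruch (2013). Strategic liquidity provision in limit order markets. \emph{Econometrica} 81, 363--392.

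Baruch, S. and L. R. Glosten (2019). Tail expectation and imperfect competition in limit order book markets. \emph{Journal of Economic Theory} 183, 661--697.

Bernhardt, D. and E. Hughson (1997). Splitting orders. \emph{Review of Financial Studies} 10, 69--101.

Biais, B., D. Martimort, and J.-C. Rochet (2000). Competing mechanisms in a common value environment. \emph{Econometrica} 68, 799--837.

Biais, B., D. Martimort, and J.-C. Rochet (2013). Corrigendum to ``Competing mechanisms in a common value environment.'' \emph{Econometrica} 81, 393--406.

\c{C}etin, U. and M. Lin (2026). A limit order market with uncertain informed trading participation. arXiv:2607.04221.

Dennert, J. (1993). Price competition between market makers. \emph{Review of Economic Studies} 60, 735--751.

Glosten, L. R. (1994). Is the electronic open limit order book inevitable? \emph{Journal of Finance} 49, 1127--1161.

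Glosten, L. R. and P. R. Milgrom (1985). Bid, ask and transaction prices in a specialist market with heterogeneously informed traders. \emph{Journal of Financial Economics} 14, 71--100.

Sand{\aa}s, P. (2001). Adverse selection and competitive market making: Empirical evidence from a limit order market. \emph{Review of Financial Studies} 14, 705--734.

Simon, L. K. and W. R. Zame (1990). Discontinuous games and endogenous sharing rules. \emph{Econometrica} 58, 861--872.

Swinkels, J. M. (1999). Asymptotic efficiency for discriminatory private value auctions. \emph{Review of Economic Studies} 66, 509--528.

Topkis, D. M. (1978). Minimizing a submodular function on a lattice. \emph{Operations Research} 26, 305--321.
\par\endgroup

\appendix
\section{Omitted Proofs}

The proofs use four lemmas, which are stated and proved in Appendix~\ref{app:lemmas}.
A \emph{block} is a schedule whose units all have the same price.
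\emph{Deleting} a set of units from a schedule leaves the prices of the other units unchanged and weakly lowers their indices.
A remaining unit can only gain from this if $\psi_k(p,\cdot)$ is nonincreasing at its price.

Let $g_k=\max\{0,\sup_p\psi_k(p,0)\}$.
If $\phi$ is nonincreasing in $Q$ and $\phi(0,\cdot)\le0$, then
\begin{equation}\label{eq:eg}
e\le g_k\qquad\text{for every }k,
\end{equation}
because $A_k(p)\le S(p-)$ for $p>0$.

\subsection{Proof of Proposition \ref{prop:exist}}

The function $\phi$ is nonincreasing in $Q$, and it is constant in $Q$ at $p=0$.
By \eqref{eq:profit}, under every priority rule,
\begin{equation}\label{eq:front}
\phi\big(P_k(x),x+Y_k(x)\big)\le\phi\big(P_k(x),x+A_k(P_k(x))\big).
\end{equation}
In an equilibrium, this and Lemma~\ref{lem:basic}(i) give
\begin{equation}\label{eq:chain}
\pi_k\le\E\,\Psi_k(s_k)\le\sup_s\Psi_k(s)\le\pi_k .
\end{equation}
Hence, almost surely, $s_k$ maximizes $\Psi_k$ and \eqref{eq:front} is an equality for almost every unit.
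If the units with $\psi_k<0$ had positive measure, deleting them would raise $\Psi_k$.
This proves the last two sentences of the proposition.

Now change the priority rule and keep the strategies.
Total profit is unchanged and \eqref{eq:front} still holds, so \eqref{eq:front} remains an equality.
Each seller still earns $\sup\Psi_k$, and by \eqref{eq:front} no deviation earns more.
The strategies are therefore an equilibrium under the new rule.

For existence, take an equilibrium of the game with the constant cap $\bar Q$, which exists by Lemma~\ref{lem:basic}(ii).
Then \eqref{eq:chain} holds with the supremum taken over admissible schedules.
By \eqref{eq:depth}, deleting the units beyond $\bar Q$ never lowers $\Psi_k$.
So $\pi_k$ is also the unrestricted supremum, and \eqref{eq:front} rules out every deviation. \qed

\subsection{Proof of Proposition \ref{prop:entry}}

By Proposition~\ref{prop:exist}, Lemma~\ref{lem:envelope} applies with $f=\phi$, $V=\pi_k$, $\Delta=0$, and $q=\bar Q$.
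Let $n\to\infty$. \qed

\subsection{Proof of Propositions \ref{prop:limit} and \ref{prop:fine}(i)}

We prove Proposition~\ref{prop:fine}(i); Proposition~\ref{prop:limit} is the case $\phi_K=\phi$.
The quantities $\psi_k$, $g_k$, and $e$ refer to $\phi_K$, and $B$ bounds all the markets.
Enlarge $\bar Q$ so that $S^*(\bar p)<\bar Q$.
Since $\Lambda(p,Q)\le\Lambda(0,Q)\to0$ as $Q\to\infty$, the function $\phi$ is uniformly continuous.
Let $\omega$ be its modulus of continuity.

\emph{Step 1: marginal profits vanish.}
A block of $y$ units at price $p$ gives $\pi_k\ge y[\psi_k(p,0)-\omega(y)-2d_K]$.
Thus
\begin{equation}\label{eq:block}
g_k\le\omega(y)+2d_K+\pi_k/y\qquad\text{for all }y>0 .
\end{equation}
Apply this to the least profitable seller and use \eqref{eq:poorest} and \eqref{eq:eg}.
Letting $K\to\infty$ and then $y\to0$ gives $e\to0$.
Proposition~\ref{prop:entry} now gives $\max_k\pi_k\to0$.
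A second use of \eqref{eq:block} gives $\max_kg_k\to0$.

\emph{Step 2: all sellers are small.}
Fix a price $b<\bar v$ and a quantity $x>0$, and put $\gamma=\beta(b)/2>0$.
The set of $(p,Q)$ with $p\le b$ and $\phi(p,Q+x)\ge-\gamma$ is compact, and $(1-\lambda)p\Lambda(p,Q+x)\ge\gamma$ on it.
By Assumption~\ref{as:bench}, $\phi(p,Q)-\phi(p,Q+x)$ is at least some $\delta>0$ on this set.
Lemma~\ref{lem:drop} gives, for all $p\le b$,
\[
\psi_k(p,x)\le\max\Big\{g_k+d_K-\frac{\gamma\delta}{4B},\,-\frac\gamma2\Big\}+d_K .
\]
For large $K$, the right side is negative for every $k$.
Since $\psi_k(p,\cdot)$ is nonincreasing, Proposition~\ref{prop:exist} implies $s_k(b)\le x$ almost surely.
This proves part (ii) of Proposition~\ref{prop:limit}.

\emph{Step 3: the book converges.}
We apply Lemma~\ref{lem:lln} at the price $b$.
Its sign conditions follow from Assumption~\ref{as:bench} and $\beta(b)>0$.
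Condition (a) is Step 2, and condition (b) follows from $e\to0$.
By Proposition~\ref{prop:exist}, the units priced at most $b$ earn a nonnegative expected profit in the market $\phi_K$.
Together with \eqref{eq:depth} and $d_K\to0$, this gives condition (c).
Part (i) follows.

\emph{Step 4: total profit vanishes.}
Total profit is at most $\bar Qd_K+\E\int_0^{\bar Q}\phi(P_S(Q),Q)^+\,dQ$.
Fix a position $Q$ for which $U=\{p:\phi(p,Q)>0\}$ is nonempty.
If $U$ contains a price of at least $\bar v$, then $\Lambda(\bar v,Q)>0$, so $U$ also contains prices just below $\bar v$.
Thus $\inf U<\bar v$.
For each $p\in U$ with $p<\bar v$, part (i) gives $\Pr(P_S(Q)\le p)\to1$.
Since $\phi(\cdot,Q)$ is continuous and is nonpositive up to $\inf U$, we get $\phi(P_S(Q),Q)^+\to0$ in probability.
Dominated convergence proves part (iii). \qed

\subsection{Proof of Proposition \ref{prop:rates}}

Below, $C$ denotes constants that depend only on the market.
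Let $q_k=\operatorname{ess\,sup}s_k(\bar p)$.

\emph{Step 1: profits and sizes.}
Lemma~\ref{lem:drop} applies with $\delta=\gamma x$.
Since offered units have $\psi_k\ge0$, it gives $q_k\le4Bg_k/\gamma^2$.
A block of size $\psi_k(p,0)^+/L$ at price $p$ is worth at least $(\psi_k(p,0)^+)^2/(2L)$.
Lemma~\ref{lem:envelope} with $q=q_k$ and $n\to\infty$ gives $\pi_k\le q_ke$.
Hence
\[
\frac{g_k^2}{2L}\le\pi_k\le q_ke\le\frac{4B}{\gamma^2}\,g_ke .
\]
With \eqref{eq:eg}, this yields
\begin{equation}\label{eq:comparable}
e\le g_k\le Ce,\qquad q_k\le Ce,\qquad \frac{e^2}{2L}\le\pi_k\le Ce^2 .
\end{equation}

Total profit is nonnegative and at most $B\bar Q-\gamma\,\E(S(\bar p)-\bar Q)^+$.
So $\E S(\bar p)\le C$.
Each unit of seller $k$ earns at most $g_k$, and therefore
\[
\frac{Ke^2}{2L}\le\sum_k\pi_k\le\max_kg_k\cdot\E S(\bar p)\le Ce .
\]
Thus $e\le C/K$.
For the reverse bound, choose $p$ with $\phi(p,0)>0$.
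Then $e\ge\phi(p,0)-L\,\E S(\bar p)\ge\phi(p,0)-CKe$, so $e\ge1/(CK)$.
The first two claims now follow from \eqref{eq:comparable}.

\emph{Step 2: the book.}
Write $m(p)=\E S(p)$ and $\nu=K^{-1/2}$.
Since $S\le C$ almost surely, we may assume that $K$ is large.
By independence, $S(p)$ and $S(p-)$ have variance at most $\sum_kq_k^2\le C\nu^2$.
It remains to show that $|m(p)-S^*(p)|\le C\nu$.

For $p'>0$, the Lipschitz condition gives
\begin{equation}\label{eq:meanfield}
|\psi_k(p',0)-\phi(p',m(p'-))|\le C\nu .
\end{equation}
By regularity, $\phi(p',Q)\ge\gamma(z(p')-Q)$ for $Q<z(p')$, and
\begin{equation}\label{eq:loss}
\phi(p',Q)\le-\gamma\min\{Q-z(p'),1\}\qquad\text{for }Q\ge z(p').
\end{equation}
Since $g_k\le C/K$, it follows that $m(p'-)\ge z(p')-C\nu$.
Hence $m(p)\ge S^*(p)-C\nu$.

For the upper bound, \eqref{eq:meanfield} and \eqref{eq:loss} give a constant $C_0$ with the following property.
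If $0<p'\le p$ and $m(p'-)\ge S^*(p)+C_0\nu$, then $\psi_k(p',0)<0$ for all $k$.
Suppose that $m(p)\ge S^*(p)+C_0\nu$, and let $t$ be the lowest price at which $m$ reaches this level.
No unit is offered at price $0$ or in $(t,p]$.
So $t>0$ and $m(p)=m(t)$.

By Proposition~\ref{prop:exist}, $\E\int_{S(t-)}^{S(t)}\phi(t,Q)\,dQ\ge0$.
The positive part of the integrand contributes at most $\frac L2\E[((z(t)-S(t-))^+)^2]\le C\nu^2$.
By Chebyshev's inequality, with probability at least $1/2$ the range of integration contains all positions between $S^*(p)+C\nu$ and $m(t)-C\nu$.
If this interval has length $\ell>0$, then \eqref{eq:loss} gives an expected loss of at least $\frac\gamma4\min\{\ell,1\}^2$.
Therefore $\ell\le C\nu$, and $m(p)\le S^*(p)+C\nu$. \qed

\subsection{Proof of Proposition \ref{prop:nopure}}

Assumption~\ref{as:bench} holds, and the market is smooth with $\bar Q=1$.
If $\phi(p,Q)>-\beta(\bar p)/2$, then $(1-\lambda)p>\beta(\bar p)/2$, and the slope in $Q<1$ is $-(1-\lambda)p$.
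The market is therefore regular up to $\bar p$.

Suppose that a pure-strategy equilibrium exists.
Positions beyond $1$ make losses, so Proposition~\ref{prop:exist} gives $S(\bar p)\le1$.
The same proposition shows that no unit is offered at price $0$.
It also shows that no two sellers offer positive quantities at a common price, since \eqref{eq:front} would then be strict for some of those units.

Let seller $k$ offer a total quantity $q>0$.
For $x\le q$ we have $x+A_k(p)\le1$, so $\psi_k(p,x)=\psi_k(p,0)-(1-\lambda)px$.
Replace his schedule by a block of size $q$ at the price $P_k(u)$, where $u$ is uniform on $[0,q]$.
The expected change in $\Psi_k$ is
\[
(1-\lambda)\int_0^q\Big(x-\frac q2\Big)P_k(x)\,dx .
\]
This is positive unless $P_k$ is constant.
Every active seller therefore offers a single block, and the blocks have distinct prices.

If the cheapest block is priced below $\bar p$, its owner gains by raising the price slightly.
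Otherwise some seller offers nothing and has $\psi_k(\bar p,x)=\phi(\bar p,x)>0$ for small $x$.
Both cases contradict Proposition~\ref{prop:exist}. \qed

\subsection{Proof of Propositions \ref{prop:general} and \ref{prop:fine}(ii)}

We prove Proposition~\ref{prop:fine}(ii); Proposition~\ref{prop:general} is the case $\phi_K=\phi$.
Profits, $\psi_k$, and $\Psi_k$ refer to $\phi_K$, while $z$ refers to $\phi$.
Put
\[
\varepsilon=K^{-1}+d_K,\qquad\kappa=\varepsilon^{1/8}.
\]
All statements are for large $K$, and the bounds are uniform over sellers and prices.

In case (a) of Assumption~\ref{as:general}, set $\hat p=b=\bar p$ and use the cap $c\equiv\kappa$.
In case (b), let the cap $c$ equal $\kappa$ on $[0,\hat p]$, equal $\bar Q$ on $[b,\bar p]$, and be linear in between.
Let $\gamma$ be a constant of regularity up to $b$.
For $p\le b$, the function $\max\{\phi(p,\cdot),-\gamma\}$ is nonincreasing on $[0,\bar Q]$, because it is Lipschitz with nonpositive derivative.
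Regularity therefore implies the sign conditions of Lemma~\ref{lem:lln}.

Take an equilibrium of the capped game, which exists by Lemma~\ref{lem:basic}(ii).
We show that it has the stated properties and remains an equilibrium when the cap is removed.

\emph{Step 1: the book converges up to $\hat p$.}
Fix any price $b'\ge\hat p$.
Above $b'$, the market $\phi_K$ is nonincreasing in $Q$.
Seller $k$'s units priced above $b'$ therefore earn at most what they would earn if his other units were deleted and he were served first at ties.
By Lemma~\ref{lem:basic}(i), the expectation of the latter amount is at most $\pi_k$.
Summing over sellers shows that the remaining units earn a nonnegative amount:
\begin{equation}\label{eq:lowprofit}
\E\int_0^{S(b')}\phi_K(P_S(Q),Q)\,dQ\ge0 .
\end{equation}
With \eqref{eq:depth} and $d_K\to0$, this gives condition (c) of Lemma~\ref{lem:lln} at every $b'\ge\hat p$.

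Let $j$ be the least profitable seller, and let $0<p\le\hat p$.
For $x\le\kappa$, both $x+A_j(p)$ and $S(p-)$ lie in $[A_j(p),A_j(p)+\kappa]$.
A block of size $\kappa$ at $p$ is admissible, so \eqref{eq:poorest} gives
\[
\E\,\phi(p,S(p-))\le L\kappa+d_K+\frac{B\bar Q}{K\kappa}\to0 .
\]
This is condition (b) up to $\hat p$, and the cap gives condition (a).
Thus $S(p)\to S^*(p)$ in probability for all $p\le\hat p$.

Since $\operatorname{Var}S(\hat p)\le\kappa\,\E S(\hat p)$, the mean $\E S(\hat p)$ also converges to $S^*(\hat p)$.
Fix $\rho>0$ with $S^*(\hat p)+5\rho<\bar Q$ and $3L\rho<\gamma$.
Then $\kappa\le\rho$ and $\E S(\hat p)\le\bar Q-4\rho$.
Write $a_k(p)=\E A_k(p)$.
For $p\le\hat p$, the quantities $A_k(p)$ and $S_{-k}(\hat p)$ are sums of independent variables in $[0,\kappa]$ with total variance at most $\kappa\bar Q$.
By Bernstein's inequality, each deviates from its mean by more than $\rho$ with probability at most $2\exp(-\rho^2/[2\kappa(\bar Q+\rho)])\le\varepsilon$.
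Hence
\begin{equation}\label{eq:conc}
\Pr\big(|A_k(p)-a_k(p)|>\rho\big)\le\varepsilon,
\qquad
\Pr\big(S_{-k}(\hat p)>\bar Q-3\rho\big)\le\varepsilon .
\end{equation}

\emph{Step 2: a monotone approximation.}
Define
\[
f(p,Q)=
\begin{cases}
\max\{\phi(p,\min\{Q,\bar Q\}),-\gamma\},&p\le\hat p,\\
\phi(p,Q),&p>\hat p .
\end{cases}
\]
This function is nonincreasing and $L$-Lipschitz in $Q$, and $f(0,\cdot)=-\gamma$.
Let $\tilde\psi_k$, $\tilde\Psi_k$, $\tilde g_k$, and $\tilde e$ be defined with $f$ in place of $\phi$.
Let $V_k$ be the supremum of $\tilde\Psi_k$ over admissible schedules.

Fix an admissible schedule $s$.
If $S_{-k}(\hat p)\le\bar Q-3\rho$, its units priced at most $\hat p$ occupy positions below $\bar Q$, where $\phi\le f$.
By \eqref{eq:profit} and \eqref{eq:conc}, the expected profit from $s$ is at most $\tilde\Psi_k(s)+O(\varepsilon)$.
The equilibrium schedule almost surely has expected profit $\pi_k$, so
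\begin{equation}\label{eq:approx1}
\tilde\Psi_k(s_k)\ge\pi_k-O(\varepsilon)\qquad\text{almost surely.}
\end{equation}

Conversely, delete from $s$ all units with $\tilde\psi_k<0$.
The resulting schedule $s'$ is admissible, satisfies $\tilde\Psi_k(s')\ge\tilde\Psi_k(s)$, and has $\tilde\psi_k\ge0$ on every unit.
Consider a unit $x$ of $s'$ with price $p\le\hat p$, and put $Q_0=x+a_k(p)\le\bar Q-3\rho$.
By \eqref{eq:conc},
\[
0\le\tilde\psi_k(p,x)\le f(p,Q_0)+L\rho+2B\varepsilon .
\]
For $|Q-Q_0|\le\rho$ we thus have $f(p,Q)\ge-2L\rho-2B\varepsilon>-\gamma$, and so $f(p,Q)=\phi(p,Q)$.
A second use of \eqref{eq:conc} gives $\psi_k(p,x)\ge\tilde\psi_k(p,x)-O(\varepsilon)$.
The same inequality holds for $p>\hat p$, where $f=\phi$.
Since $\Psi_k(s')\le\pi_k$, we conclude that
\begin{equation}\label{eq:approx2}
V_k\le\pi_k+O(\varepsilon).
\end{equation}
By \eqref{eq:approx1} and \eqref{eq:approx2}, $\tilde\Psi_k(s_k)\ge V_k-O(\varepsilon)$ almost surely.

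\emph{Step 3: units beyond $\kappa$ lose money in the approximation.}
Blocks of size $y\le\kappa$ are admissible, so $\tilde g_k\le Ly+V_k/y$.
For the least profitable seller $j$, \eqref{eq:poorest} and \eqref{eq:approx2} give $V_j=O(\varepsilon)$.
Taking $y=\varepsilon^{1/2}$ and applying \eqref{eq:eg} to $f$ yields $\tilde e=O(\varepsilon^{1/2})$.

Apply Lemma~\ref{lem:envelope} with $q=\bar Q$, $\Delta=O(\varepsilon)$, and $n=\lceil\varepsilon^{-1/2}\rceil$.
It gives $V_k=O(\varepsilon^{1/2})$ for every $k$.
By \eqref{eq:approx1}, $\max_k\pi_k\to0$.
Taking $y=\varepsilon^{1/4}$ gives $\tilde g_k=O(\varepsilon^{1/4})=o(\kappa)$.

Let $b'\ge\hat p$ be any price up to which $\phi$ is regular.
For $p\le b'$, Lemma~\ref{lem:drop} applies to $f(p,\cdot)$ with $x=\kappa$ and with $\delta$ equal to $\kappa$ times a constant of regularity.
We use $\gamma$ for $p\le\hat p$, and the constant for $b'$ when $p>\hat p$.
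Hence there is $\eta>0$, independent of $K$, such that
\begin{equation}\label{eq:beyond}
\tilde\psi_k(p,x)\le-\eta\kappa\qquad\text{for all }p\le b'\text{ and }x\ge\kappa .
\end{equation}

\emph{Step 4: the cap can be removed.}
Use \eqref{eq:beyond} with $b'=b$.
We claim that, for all $p\le b$,
\begin{equation}\label{eq:true}
\psi_k(p,x)\le
\begin{cases}
-\eta\kappa/2,&\kappa\le x\le3\rho,\\
O(\varepsilon),&3\rho<x<\bar Q,\\
0,&x\ge\bar Q .
\end{cases}
\end{equation}
The last line is \eqref{eq:depth}.
For $p>\hat p$, the first two lines follow from \eqref{eq:beyond} because $f=\phi$.

Let $p\le\hat p$.
If $x\le3\rho$, then $x+A_k(p)\le\bar Q$ except with probability $\varepsilon$.
So $\psi_k(p,x)\le\tilde\psi_k(p,x)+O(\varepsilon)$, which gives the first line.
Next, we must have $a_k(p)>z(p)-2\rho$.
Otherwise $\kappa+A_k(p)\le z(p)$ except with probability $\varepsilon$, and then $\tilde\psi_k(p,\kappa)\ge-B\varepsilon$, contrary to \eqref{eq:beyond}.
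For $x>3\rho$ it follows that $x+A_k(p)>z(p)$ except with probability $\varepsilon$.
Since $\phi(p,\cdot)\le0$ beyond $z(p)$, this gives the second line.

Now let $s$ be any schedule.
If $s(b)>\kappa$, then
\[
\int_\kappa^{s(b)}\psi_k(P(x),x)\,dx\le0 .
\]
This is immediate from \eqref{eq:true} when $s(b)\le3\rho$.
When $s(b)>3\rho$, the integral is at most $-\eta\kappa\rho+O(\varepsilon)<0$.
Delete these units.
Any later unit is priced above $b\ge\hat p$, so it gains from moving forward.
Then delete all units beyond $\bar Q$.
Neither operation lowers $\Psi_k$, and the resulting schedule is admissible.
Thus $\Psi_k(s)\le\pi_k$ for every schedule $s$.

Extend the priority rule to the remaining profiles as follows.
If exactly one schedule is inadmissible, serve its owner first at every positive price and last at price zero.
Resolve all other ties pro rata.
An inadmissible deviation $s$ then earns exactly $\Psi_k(s)\le\pi_k$.
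The strategies are therefore an equilibrium of the game without a cap.

\emph{Step 5: the book converges above $\hat p$.}
Let $\phi$ be regular up to $b'>\hat p$.
If $s_k(b')>2\kappa$, then by \eqref{eq:beyond} deleting the units in $[\kappa,s_k(b'))$ raises $\tilde\Psi_k$ by at least $\eta\kappa^2$.
Since $\varepsilon=o(\kappa^2)$, Step 2 implies that $s_k(b')\le2\kappa$ almost surely.
This is condition (a) of Lemma~\ref{lem:lln} at $b'$.
Condition (b) follows from Step 1 up to $\hat p$, and from $\tilde e\to0$ above it.
Condition (c) follows from \eqref{eq:lowprofit}.
Hence $S(b')\to S^*(b')$ in probability. \qed

\subsection{Proof of Corollary \ref{cor:cara}}

Without insiders, the market is
\[
\phi_0(p,Q)=\int_{p+Q}^\infty(p-v(\theta))h(\theta)\,d\theta .
\]
It is smooth, and $\phi_0(0,0)<0$ because $\E[v\mid\theta>0]>0$.
For $p+Q<\bar\theta$, its derivative in $Q$ is $-(p-v(p+Q))h(p+Q)$.
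If in addition $\phi_0(p,Q)\ge0$, then $p\ge\E[v\mid\theta>p+Q]>v(p+Q)$, so the derivative is negative.

In case (i), choose $\bar Q$ strictly between $S^*(\bar p)$ and $\bar\theta-\bar p$.
Then \eqref{eq:depth} holds.
Moreover $\phi_0(p,\bar Q)<0$, since a zero at $\bar Q$ would make $\phi_0$ positive just below $\bar Q$.
On the compact set $I\times[0,\bar Q]$, the derivative is continuous and is negative wherever $\phi_0\ge0$.
The market is therefore regular up to $\bar p$.

In case (ii), $\phi=(1-\lambda)\phi_0-\beta$, and \eqref{eq:depth} holds with $\bar Q=\bar\theta$.
Fix a price $b<\bar v$.
For $p\le b$ we have $\phi(p,\bar Q)\le-\beta(b)<0$.
On the compact set where $p\le b$, $Q\le\bar Q$, and $\phi\ge-\beta(b)/2$, we have $\phi_0>0$.
So $p+Q<\bar\theta$ there, and the derivative is continuous and negative.
The market is thus regular up to every price below $\bar v$.
For $p>v(\bar\theta)$, the function $\phi(p,\cdot)$ is nonincreasing.
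Assumption~\ref{as:general}(a) holds if $\bar p\le v(\bar\theta)$.
Otherwise Assumption~\ref{as:general}(b) holds with $\hat p=v(\bar\theta)$. \qed

\section{Auxiliary Lemmas}\label{app:lemmas}

\subsection{Undercutting and Capped Games}

A \emph{cap} is a nondecreasing Lipschitz function $c:I\to(0,\infty)$.
A schedule is \emph{admissible} if $s\le c$.
In the game without a cap, every schedule is admissible.

We use the following theorem of Simon and Zame (1990).
Suppose that finitely many players have compact metric strategy spaces.
Suppose also that a correspondence from strategy profiles to payoff vectors is bounded and upper hemicontinuous, with nonempty, convex, compact values.
Then some Borel selection from it has a mixed-strategy Nash equilibrium.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[(i)]
\item In any equilibrium, with or without a cap, $\pi_k\ge\Psi_k(s)$ for every admissible $s$.
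\item Every capped game has an equilibrium for some priority rule.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $M$ be the Lipschitz constant of the cap, with $M=0$ if there is no cap.
For small $t>0$, delete the first $Mt$ units of $s$ and move each remaining price $p$ to $\max\{p-t,t\}$.
The new supply is zero below $t$.
At $p\ge t$ it equals $(s(\min\{p+t,\bar p\})-Mt)^+$, so the new schedule is admissible.

Fix the rivals' schedules and let $t\to0$.
By \eqref{eq:profit}, the position of the original unit $x>0$ tends to $x+A_k(P(x))$, and its price tends to $P(x)$.
Against an insider, a unit priced at $p$ earns $-(v-p)^+$, which is continuous in $p$.
Against any other type, $x+A_k(P(x))-D(P(x))$ is strictly increasing in $x$ and so vanishes at most once.
At every other $x$, the purchase decision converges.
By dominated convergence, the deviation profits tend to $\Psi_k(s)$.

(ii) Viewed as measures on $I$ with the weak topology, the admissible schedules form a compact metric space.
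Assign to each profile the set of profit vectors generated by all feasible shares $\sigma$.
This correspondence is bounded, with nonempty convex values.
It suffices to show that its graph is closed.

Let profiles $s^n$ converge to $s$, with feasible shares $\sigma^n$.
Along a subsequence, $\sigma^n\to\sigma$ weak$^*$ in $L^\infty[0,Kc(\bar p)]$.
Also $P_{S^n}\to P_S$ almost everywhere.
The constraint $\int_0^{S(p)}\sigma_k=s_k(p)$ for all $p$ is equivalent to
\[
\int u(P_S(Q))\,\sigma_k(Q)\,dQ=\int u\,ds_k
\]
for all continuous $u$ on $I$, with $u(\infty)=0$.
This condition passes to the limit, so $\sigma$ is feasible for $s$.
For each type with continuous demand, $Q=D(P_S(Q))$ has at most one solution.
As in part (i), it follows that $\phi(P_{S^n}(Q),Q)\to\phi(P_S(Q),Q)$ in $L^1$.
Profits therefore converge to those generated by $\sigma$.
\end{proof}

\subsection{The Envelope of a Mixed Strategy}

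\begin{lemma}\label{lem:envelope}
Let $f:I\times[0,\infty)\to[-B,B]$ be Borel and nonincreasing in $Q$.
Fix a mixed-strategy profile of admissible schedules, and define $\psi_k$, $\Psi_k$, and $e$ with $f$ in place of $\phi$.
Let $V<\infty$ be the supremum of $\Psi_k$ over admissible schedules, and suppose that $\Psi_k(s_k)\ge V-\Delta$ almost surely.
Suppose also that either $s_k(\bar p)\le q$ almost surely or $f\le0$ for $Q\ge q$.
Then, for every integer $n\ge1$,
\[
V\le q\Big(e+\frac{2B}{n}\Big)+n\Delta .
\]
\end{lemma}

\begin{proof}
The pointwise maximum $s\vee s'$ and minimum $s\wedge s'$ of admissible schedules are admissible.
Their price functions are $\min\{P,P'\}$ and $\max\{P,P'\}$.
Since $\Psi_k$ is an integral over units,
\[
\Psi_k(s\vee s')+\Psi_k(s\wedge s')=\Psi_k(s)+\Psi_k(s').
\]
Using $\Psi_k(s\wedge s')\le V$, we obtain
\[
V-\Psi_k(s\vee s')\le\big(V-\Psi_k(s)\big)+\big(V-\Psi_k(s')\big).
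\]

Draw $n$ independent copies of $s_k$, independently of the actual profile.
Let $\bar s$ be their maximum and $R$ its price function.
By induction, $\Psi_k(\bar s)\ge V-n\Delta$ almost surely.

Fix a unit $x$.
The event $P_k(x)<R(x)$ says that $P_k(x)$ is the strict minimum of $n+1$ independent and identically distributed variables.
Its probability is at most $1/(n+1)$.
Outside this event, if $p=R(x)$ is finite, then $s_k(p-)\le x$.
It follows that $S(p-)\le x+A_k(p)$, and so $f(p,x+A_k(p))\le f(p,S(p-))$.
Because $R$ is independent of the actual profile and $e\ge0$,
\[
\E\,\psi_k(R(x),x)\le e+\frac{2B}{n}.
\]
Units $x\ge q$ contribute at most zero to $\Psi_k(\bar s)$.
Integrating over $x\in[0,q]$ completes the proof.
\end{proof}

\subsection{The Cost of a Later Position}

\begin{lemma}\label{lem:drop}
Let $f:[0,\infty)\to[-B,B]$ be nonincreasing, and let $x>0$, $\delta>0$, and $0<\gamma\le B$.
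Suppose that $f(Q)-f(Q+x)\ge\delta$ whenever $f(Q+x)>-\gamma$.
Then, for every random variable $A\ge0$,
\[
\E f(A+x)\le\max\Big\{\E f(A)-\frac{\gamma\delta}{4B},\,-\frac\gamma2\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\tau=\Pr(f(A+x)>-\gamma)$.
Then $\E f(A+x)\le\E f(A)-\tau\delta$ and $\E f(A+x)\le-\gamma+2B\tau$.
Use the first bound if $\tau\ge\gamma/(4B)$, and the second otherwise.
\end{proof}

\subsection{Books Supplied by Small Sellers}

\begin{lemma}\label{lem:lln}
Let $\phi$ be continuous, and fix $b\in I$ with $z(0)=0$ and $S^*(b)<\bar Q$.
Suppose that, for each $p\le b$, the function $\phi(p,\cdot)$ is positive on $[0,z(p))$ and negative on $(z(p),\bar Q]$.
Consider a sequence of books, each a sum of independent schedules, such that:
\begin{enumerate}[(a)]
\item $\max_ks_k(b)\le\kappa_K$ almost surely, where $\kappa_K\to0$;
\item $\limsup_K\E\,\phi(p,S(p-))\le0$ for every $p\in(0,b]$;
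\item $\liminf_K\E\int_0^{\min\{S(b),\bar Q\}}\phi(P_S(Q),Q)\,dQ\ge0$.
\end{enumerate}
Then $S(p)\to S^*(p)$ in probability for every $p\le b$.
\end{lemma}

\begin{proof}
Fix $p\in(0,b]$ and let $m_K=\E S(p-)$.
By (a), $\operatorname{Var}S(p-)\le\kappa_Km_K$.
If $m_K\to m<z(p)$ along a subsequence, then $\E\,\phi(p,S(p-))\to\phi(p,m)>0$ along it, contrary to (b).
So $\liminf m_K\ge z(p)$.
Chebyshev's inequality gives
\begin{equation}\label{eq:lower}
\Pr\big(S(p-)>Q\big)\to1\qquad\text{whenever }Q<z(p).
\end{equation}
Since $S$ is nondecreasing, $\Pr(S(p)>Q)\to1$ whenever $Q<S^*(p)$.

Next, we show that the positive part of the integral in (c) vanishes.
Fix $Q$, and let $U=\{p\le b:\phi(p,Q)>0\}$.
If $U$ is empty, position $Q$ contributes nothing to the positive part.
Otherwise \eqref{eq:lower} gives $\Pr(P_S(Q)\le p)\to1$ for each $p\in U$.
The function $\phi(\cdot,Q)$ is continuous and is nonpositive up to $\inf U$.
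Hence $\phi(P_S(Q),Q)^+\to0$ in probability.
By dominated convergence, the expected positive part tends to zero.
By (c), so does the expected negative part.

Finally, fix $p\le b$ and $t>0$ with $S^*(p)+2t\le\bar Q$.
On the compact set $[0,p]\times[S^*(p)+t,\,S^*(p)+2t]$, we have $\phi\le-\eta$ for some $\eta>0$.
Whenever $S(p)>S^*(p)+2t$, the negative part is at least $\eta t$.
The probability of this event therefore tends to zero.
\end{proof}

\end{document}
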